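# The complete class of nonsingular closed universes with a steep quintessence potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all nonsingular, spatially compact solutions of the Einstein equations with ordinary matter and a quintessence field whose positive potential obeys $|V'|\ge\sqrt{2/3}\,V$. No symmetry, genericity or initial contraction is assumed, and the field may violate the strong energy condition. Such a solution exists only if matter is absent and the potential is the exponential found by Asenjo and Hojman. Their relation $\phi=\sqrt6\ln a$ then holds necessarily, with a scale factor that may depend on position. The solutions correspond to Einstein warped products with a two-sphere as fiber. They comprise the homogeneous bounce of Asenjo and Hojman and infinitely many inhomogeneous bounces. The constant $\sqrt{2/3}$ is optimal.

## I. Introduction

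A scalar field with a positive potential can accelerate the Universe. It can also make a closed universe bounce, because it violates the strong energy condition required by the Hawking–Penrose theorem [2]. Asenjo and Hojman [1] obtained an exact example by tying the field to the scale factor of a closed Friedmann–Robertson–Walker (FRW) metric:

$$
\phi=\sqrt6\ln a,\qquad V=3e^{-\sqrt{2/3}\,\phi},\qquad a^4\left(\tfrac12-\dot a^2\right)=E. \tag{1}
$$

For $E>0$ this universe bounces and accelerates forever.

We show that the relation between $\phi$ and $a$, which is an ansatz in [1], follows from the absence of singularities whenever the potential is at least this steep. The result is a singularity theorem with a complete list of exceptions.

Within FRW models, Leblond [3] observed that nonsingular bounces disappear above a critical slope. Without symmetry, the singularity theorem for scalar fields in [4] requires a sufficiently large initial contraction. The weighted theorems of [5,6] require a generic condition or a timelike line, and in the case relevant here also a weighted notion of completeness. The strongest result for closed universes is the recent proof of Bartnik's splitting conjecture by Minguzzi, Ohanyan and Takahashi [7]; see also [8,9]. It assumes the strong energy condition, so it does not apply to accelerating universes.

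Our treatment of horizons follows the scheme of [7]. The elliptic operator we use is a weighted version of the one in [8], upper limits of distances appear in [9], and the weighted Raychaudhuri equation is the case of synthetic dimension one in [6]. The new elements are a weight that absorbs the potential, its approximation by bounded weights so that ordinary geodesic completeness suffices, and the resulting classification. Section II constructs the solutions, and Sec. III proves that there are no others.

We use signature $(-+++)$ and $8\pi G=1$. The field is canonical, which is the case $\epsilon=-1$ of [1], and any cosmological constant is included in the smooth potential $V$. The field equations are

$$
\mathrm{Ric}=d\phi\otimes d\phi+Vg+\hat T,\qquad \Box\phi=V'(\phi), \tag{2}
$$

where $\hat T=T-\frac12(\mathrm{tr}\,T)g$ and $T$ is the energy–momentum tensor of the other components. We call them *ordinary matter* if, wherever $T\neq0$, one has $\hat T(v,v)>0$ for every timelike $v$. Dust, radiation, Maxwell fields and their mixtures qualify, as does $T=0$.

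A *closed universe* is a smooth, connected, globally hyperbolic four-dimensional solution $(M,g,\phi)$ of (2) with compact Cauchy surfaces. It is *nonsingular* if it is timelike geodesically complete and $V(\phi)$ is bounded above on $M$. The second condition is mild, since every observer measures a scalar energy density of at least $V$. Throughout,

$$
\psi=\sqrt{2/3}\,\phi .
$$

**Theorem.** *Consider a nonsingular closed universe with ordinary matter. Suppose that, on the range of $\phi$,*

$$
V>0,\qquad |V'|\ge\sqrt{2/3}\;V. \tag{3}
$$

*Then $T=0$. After a change $\phi\to\pm\phi+\mathrm{const}$, the potential is $V=3e^{-\psi}$ on the range of $\phi$, and*

$$
M=\mathbb R\times N,\qquad g=a^2\left(-w^2d\eta^2+h\right),\qquad \phi=\sqrt6\ln a,\qquad a^2=A\,w\cosh\eta . \tag{4}
$$

*Here $A>0$ is a constant, $(N,h)$ is a closed Riemannian three-manifold, and $w$ is a positive function on $N$ with*

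$$
\mathrm{Ric}_h=2h+\frac{2}{w}D^2w,\qquad w\Delta w+|Dw|^2+2w^2=1. \tag{5}
$$

*Conversely, every solution of (5) gives a nonsingular closed universe, and infinitely many distinct solutions of (5) exist on $N=S^3$. The theorem is false if $\sqrt{2/3}$ in (3) is replaced by any smaller constant.*

## II. Exact solutions

We first prove the last three assertions. Take $T=0$ and $V=3e^{-\psi}$, and put $f=e^\psi$ and $g=fG$. The conformal transformation formulas turn (2) into

$$
\mathrm{Ric}_G-\frac{\nabla^2f}{f}=2G,\qquad \Box_Gf=-2f. \tag{6}
$$

Suppose that

$$
G=-f^2d\tau^2+h, \tag{7}
$$

where $h$ does not depend on $\tau$. The slices are totally geodesic for $G$. The mixed components of the first equation in (6), its spatial components, and the second equation in (6) become, in that order,

$$
D\,\partial_\tau\psi=0,\qquad \mathrm{Ric}_h=2h+\frac2fD^2f,\qquad \partial_\tau^2\psi=f\Delta f+|Df|^2+2f^2. \tag{8}
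$$

The normal component adds nothing. Indeed, for the unit normal $n$ one has $\mathrm{Ric}_G(n,n)=\Delta f/f$ and $\nabla^2f(n,n)=\Delta f-\Box_Gf$.

Now set $f=wc$, with $c=A\cosh\eta$ and $d\eta=c\,d\tau$. Then $\partial_\tau^2\ln c=c^2$, so (8) reduces to (5). Hence (4) solves the field equations.

These solutions are nonsingular. The potential $V=3/a^2$ is bounded. To check completeness, write $g=\Omega^2(-d\eta^2+h/w^2)$ with $\Omega^2=Aw^3\cosh\eta$. Along a geodesic with affine parameter $s$ and squared velocity $-\delta\le0$, the quantity $p=\Omega^2d\eta/ds$ obeys $d(p^2)/d\eta=\delta\,\partial_\eta\Omega^2$. Thus $p^2\le C\cosh\eta$, and $|ds/d\eta|=\Omega^2/|p|$ is bounded below by a positive constant. Since $\eta$ runs over $\mathbb R$, all timelike and null geodesics are complete.

An observer at a fixed point of $N$ has proper time $dt=aw\,d\eta$ and finds

$$
\frac{da}{dt}=\frac{\tanh\eta}{2w}.
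$$

The expansion therefore accelerates forever, and its terminal velocity $1/(2w)$ may depend on position. If $w$ is constant, (5) gives $w=1/\sqrt2$ and $h$ has unit curvature. This is the solution (1), with $E=A^2/4$.

Equations (5) say exactly that

$$
h+w^2\,d\Omega_2^2
$$

is an Einstein metric on $N\times S^2$ with Einstein constant $2$, where $d\Omega_2^2$ is the unit round metric. Böhm [10] proved that $S^3\times S^2$ carries infinitely many pairwise non-homothetic positive Einstein metrics of the form $d\rho^2+b(\rho)^2d\Omega_2^2+w(\rho)^2d\Omega_2^2$, with $w>0$ and with $b$ vanishing at both ends of the interval. After rescaling, each solves (5) on $N=S^3$. All but the product metric give inhomogeneous universes. We check at the end of Sec. III that these universes are distinct. Lorentzian continuations of Böhm's metrics, as higher-dimensional vacuum spacetimes, were studied in [11].

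It remains to see that the constant in (3) is optimal. Let $V=V_0e^{-\lambda\phi}$ with $V_0>0$ and $0<\lambda<\sqrt{2/3}$, and consider a closed FRW universe without matter. Define

$$
y=\dot a,\qquad X=a^2V,\qquad Z=2\dot a-\lambda a\dot\phi .
$$

With a prime denoting $a\,d/dt$, the field equations give

$$
y'=X-2-2y^2,\qquad X'=XZ,\qquad Z'=(2-\lambda^2)X-4-2yZ .
$$

Start from $\dot a=\dot\phi=0$, so that the constraint gives $X=3$. Whenever $X\ge3$ and $Z=0$, we have $Z'\ge2-3\lambda^2>0$. Hence $Z>0$ and $X>3$ for all $t>0$, and the first equation then gives $y>0$.

The energy density $\dot\phi^2/2+V$ consequently decreases for $t>0$. The solution exists for all time, is even in $t$, and has $V$ bounded and $a\ge a(0)$. It is a nonsingular closed universe whose slope $\lambda$ is arbitrarily close to $\sqrt{2/3}$.

## III. Universes with arbitrary geometry and matter components

We now prove the first assertion of the theorem. By (3), $V'$ has one sign on the range of $\phi$, and we take it negative. Then $e^\psi V$ is a nonincreasing function of $\psi$. Since $V_*=\sup_MV$ is finite, $\psi$ is bounded below on $M$.

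Fix a smooth temporal function $t:M\to\mathbb R$ whose level sets $\Sigma_t$ are compact, connected, spacelike Cauchy surfaces [12], and write $\Sigma=\Sigma_0$. We use standard causality theory [13] without further comment.

By (2), $\mathrm{Ric}(v,v)\ge-V_*$ for unit timelike $v$. The following two facts are proved in [7, Theorems 5.1 and 4.8] for globally hyperbolic, timelike complete spacetimes with such a lower bound. They hold in either time orientation.

**(F1)** If $\ell$ is a null line, that is, an inextendible achronal null geodesic, then the components of $\partial I^+(\ell)$ and $\partial I^-(\ell)$ containing $\ell$ coincide. They form a smooth, closed, achronal, totally geodesic null hypersurface.

**(F2)** Let $Q$ be a compact region with smooth boundary in a spacelike Cauchy surface. Suppose that a future-inextendible null geodesic leaves $x\in\partial Q$ along the outward null normal and never enters $I^+(Q)$. Then the outward null expansion of $\partial Q$ at $x$ is nonnegative.

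If null completeness is assumed as well, (F1) is Galloway's null splitting theorem [14] and (F2) is the classical focusing argument. Our proof then needs no result of [7].

### A. A weight that absorbs the potential

For $0\le\varepsilon\le1$ define

$$
m_\varepsilon=e^{-\psi}+\varepsilon,\qquad \sigma=\tfrac32\ln m_\varepsilon,\qquad g_\varepsilon=m_\varepsilon^3\,g,
$$

and let $d_\varepsilon$ be the time separation of $g_\varepsilon$. All $m_\varepsilon$ are bounded above by one constant $m_*$. Gradients, $\Box$ and curvature always refer to $g$.

Let $u$ be a smooth local solution of

$$
g(\nabla u,\nabla u)=-m_\varepsilon^3,\qquad \nabla u=e^\sigma U, \tag{9}
$$

with $U$ a future unit vector. The integral curves of $U$ are geodesics of $g_\varepsilon$, up to parametrization. Their acceleration in $g$ is $-\nabla^\perp\sigma=-\nabla\sigma-\dot\sigma U$, where a dot now denotes the derivative along $U$. With expansion $\theta$ and shear $\varsigma$, the Raychaudhuri equation reads

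$$
\dot\theta=-\tfrac13\theta^2-|\varsigma|^2-\mathrm{Ric}(U,U)-\Box\sigma-\ddot\sigma-\theta\dot\sigma .
$$

Put $\omega=\Box u/m_\varepsilon=m_\varepsilon^{1/2}(\theta+\dot\sigma)$, and let $ds$ be $m_\varepsilon^{-1/2}$ times the element of proper time. Then

$$
\frac{d\omega}{ds}=-\frac{\omega^2}{3}-m_\varepsilon\left(|\varsigma|^2+\mathcal R\right),\qquad
\mathcal R=\mathrm{Ric}(U,U)+\Box\sigma-\tfrac23\dot\sigma^2 . \tag{10}
$$

Write $\xi=e^{-\psi}/m_\varepsilon\in(0,1]$. As a function of $\phi$, the weight satisfies $\sigma'=-\sqrt{3/2}\,\xi$ and $\sigma''=\xi(1-\xi)$. Both equations (2) now give

$$
\mathcal R=(1-\xi)\dot\phi^2+\xi(1-\xi)|\nabla^\perp\phi|^2+\left(-\sqrt{3/2}\,\xi V'-V\right)+\hat T(U,U). \tag{11}
$$

By (3), $m_\varepsilon\mathcal R\ge-m_\varepsilon(1-\xi)V=-\varepsilon V$. Thus the defocusing due to the potential is cancelled exactly at $\varepsilon=0$.

If $\omega$ remains finite for $0\le s<s_*$, then

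$$
\omega(0)\ge-\frac3{s_*}-\sqrt{3\varepsilon V_*}\,. \tag{12}
$$

Otherwise $\tilde\omega=\omega+\sqrt{3\varepsilon V_*}$ starts below $-3/s_*$ and obeys $d\tilde\omega/ds\le-\tilde\omega^2/3$, so it diverges before $s_*$.

We also need $\Box u$ in terms of the restriction $\chi$ of $u$ to a slice $\Sigma_t$. Let $\bar g$, $D$, $n$ and $K$ be the metric, connection, future normal and second fundamental form of the slice. Then $\nabla u=D\chi+\mathcal E n$, with $\mathcal E=(m_\varepsilon^3+|D\chi|^2)^{1/2}$. The tangential Hessian of $u$ is $D^2\chi+\mathcal EK$. The normal component follows from $\nabla^2u(\nabla u,\cdot)=-m_\varepsilon^3d\sigma$, which is the derivative of (9). The result is $\Box u=J_\varepsilon[\chi]$, where

$$
J_\varepsilon[\chi]=\left(\bar g^{ij}-\frac{D^i\chi D^j\chi}{\mathcal E^2}\right)\left(D_iD_j\chi+\mathcal EK_{ij}\right)+\frac{m_\varepsilon^3}{\mathcal E^2}\left(\mathcal E\,n(\sigma)-D\chi\cdot D\sigma\right). \tag{13}
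$$

This operator is uniformly elliptic when $D\chi$ is bounded. We abbreviate $m=m_0$, $d=d_0$ and $J=J_0$.

### B. Distance to the remote future

The metric $g_0$ need not be complete, and for (4) it is not. This is why we work with $\varepsilon>0$ before passing to a limit.

Take $\varepsilon_j=1/j$ and write $d_j=d_{\varepsilon_j}$. Since $g_\varepsilon$-lengths are at least $\varepsilon^{3/2}$ times $g$-lengths, completeness provides points $z_j$ with $d_j(\Sigma,z_j)\ge j$. Since $m_\varepsilon\le m_*$, we have $t(z_j)\to\infty$. Define

$$
u_j(x)=d_j(x,z_j)-d_j(\Sigma,z_j)\quad\text{for }x\le z_j,
$$

and $u_j=-\infty$ elsewhere. Let

$$
u^+(x)=\limsup_{j\to\infty,\ x'\to x}u_j(x').
$$

**Lemma 1.**

**(a)** *The function $u^+:M\to[-\infty,\infty)$ is upper semicontinuous and is finite at some point of $\Sigma$. If $x\le y$, then $u^+(x)\ge d(x,y)+u^+(y)$.*

**(b)** *From every point where $u^+$ is finite there starts a future-inextendible causal geodesic of $g_0$ along which $u^+$ decreases by exactly the $g_0$-length. We call it calibrated.*

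**(c)** *If $\chi$ is smooth and $u^+-\chi$ has a finite local maximum on $\Sigma_t$ at $x$, then $J[\chi](x)\ge0$.*

*Proof.* (a) The reverse triangle inequality gives $u_j\le0$ on $J^+(\Sigma)$. Cutting a maximizing geodesic at $\Sigma$ gives $u_j\le d_j(\cdot,\Sigma)$ on $J^-(\Sigma)$. Hence the $u_j$ are locally uniformly bounded above, and their upper limit is upper semicontinuous. Each $u_j$ vanishes somewhere on the compact set $\Sigma$, so $u^+$ is finite at a point of $\Sigma$.

For $x\ll y$, pass to the limit in $u_j(x)\ge d(x,y')+u_j(y')$ with $y'\to y$; here we used $d_j\ge d$. Upper semicontinuity extends the inequality to $x\le y$.

(b) Choose a subsequence and points $x_j\to x$ with $u_j(x_j)\to u^+(x)$. Join $x_j$ to $z_j$ by a maximizing geodesic of $g_{\varepsilon_j}$. The metrics converge smoothly on compact sets and $t(z_j)\to\infty$. So a subsequence of these geodesics converges in $C^1$, on compact parameter intervals, to a future-inextendible causal geodesic $\gamma$ of $g_0$.

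Along the $j$th geodesic, $u_j$ decreases by exactly the length. Therefore $u^+$ decreases along $\gamma$ by at most the length. Part (a) gives equality.

(c) The points $x_j$ in (b) may be chosen on $\Sigma_t$. If $x_j$ lies to the future of $\Sigma_t$, move it back along $\nabla t$, which does not decrease $u_j$. If it lies to the past, follow its maximizing geodesic up to $\Sigma_t$, which changes $u_j$ by $o(1)$.

Make the maximum strict by adding a quartic term to $\chi$. Along a subsequence, $u_j-\chi$ then has local maxima on $\Sigma_t$ at points $x_j\to x$ with $u_j(x_j)\to u^+(x)$. In particular $d_j(x_j,z_j)\to\infty$.

Let $z_j'$ be the midpoint of a maximizing geodesic from $x_j$ to $z_j$. The function $d_j(\cdot,z_j')$ is smooth near the segment from $x_j$ to $z_j'$, except at $z_j'$, and it solves (9). Up to a constant, it touches $u_j$ from below at $x_j$, and hence it touches $\chi$ from below on $\Sigma_t$. The $s$-length $s_j$ of this segment is at least $d_j(x_j,z_j)/(2m_*^2)$. Ellipticity and (12) give

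$$
J_{\varepsilon_j}[\chi](x_j)\ge-m_*\left(\frac3{s_j}+\sqrt{3\varepsilon_jV_*}\right)\longrightarrow0 .
$$

This proves (c). ∎

Reversing time gives a function $u^-$, which is nondecreasing toward the future and has past-inextendible calibrated geodesics. Property (c) becomes the statement that $J[\chi]\le0$ at a finite local minimum of $-u^--\chi$.

### C. Horizons

Let $\ell$ be a null line and $\mathcal H$ the hypersurface given by (F1). Its generators are inextendible, so $S=\mathcal H\cap\Sigma$ is a closed connected surface. Let $\nu$ be the unit normal of $S$ in $\Sigma$ for which $n+\nu$ is tangent to $\mathcal H$. Near $S$, the side into which $\nu$ points lies in $I^-(\ell)$, and the other side lies in $I^+(\ell)$.

For surfaces in $\Sigma$ near $S$, let $\theta_+$ be the expansion of $n+\nu$. It vanishes on $S$.

**Lemma 2.** *A neighborhood of $S$ in $\Sigma$ is foliated by surfaces $S_r$, $|r|\le r_0$, with $S_0=S$ and $r$ increasing along $\nu$, that have the following property. For some $\kappa>0$ and all large $\Lambda$, the function $\chi_\Lambda=\Lambda(1-e^{-\kappa r})$ satisfies $J[\chi_\Lambda]<0$ on $\{0\le r\le r_0\}$.*

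*Proof.* The linearization of $\theta_+$ at $S$ is an elliptic operator with a real principal eigenvalue $\lambda_1$ and a positive eigenfunction [15]. If $\lambda_1\neq0$, deform $S$ along this eigenfunction. If $\lambda_1=0$, the implicit function theorem gives a foliation by surfaces of constant $\theta_+$ [16]. In both cases, each leaf with small $r>0$ has either $\theta_+>0$ everywhere or $\theta_+\le0$ everywhere.

Suppose that $\theta_+>0$ on $S_{r_1}$, with $0<r_1<r_0$. If $S$ does not separate $\Sigma$, pass to the infinite cyclic cover defined by the intersection number with $\mathcal H$, and take one lift of $\mathcal H$ and of the collar. The hypotheses of (F2) persist. In either case $\mathcal H$ now separates spacetime, and future-directed timelike curves can cross it only from the past side to the future side.

Let $Q'$ be the closed side of $S_{r_1}$ in $\Sigma$ that does not contain $S$. The closed set $J^-(Q')$ does not meet $\mathcal H$. Every earlier Cauchy surface is connected and meets both sets, so it contains a point of $\partial J^-(Q')$. That point is joined to $S_{r_1}$ by a null geodesic which avoids $I^-(Q')$ and arrives with tangent $n+\nu$.

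Let the Cauchy surface recede to the past. Since $S_{r_1}$ is compact, we obtain a past-inextendible null geodesic that leaves $S_{r_1}$ along $-(n+\nu)$ and avoids $I^-(Q')$. The expansion of $-(n+\nu)$ is negative. This contradicts (F2) for $Q=\{r_1\le r\le r_0\}$.

After decreasing $r_0$, we therefore have $\theta_+\le0$ for $0\le r\le r_0$. For a function $\chi(r)$ with $\chi'\ge1$, split (13) into components tangent and normal to the leaves. Using $\mathcal E-|D\chi|=m^3/(\mathcal E+|D\chi|)$, we find

$$
J[\chi]=|D\chi|\,\theta_++\frac{m^3}{\mathcal E^2}\left(\chi''|Dr|^2+O(\chi')\right),
$$

where the implied constant does not depend on $\chi$. For $\chi_\Lambda$ we have $\chi''=-\kappa\chi'$. Choose $\kappa$ large, and then $\Lambda$ large enough that $\chi'\ge1$ on the collar. ∎

By Lemmas 1(c) and 2, for large $\Lambda$,

$$
u^+-\chi_\Lambda\ \text{ has no finite local maximum on }\Sigma\text{ at a point with }0\le r<r_0. \tag{14}
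$$

**Lemma 3.** *The function $F=u^++u^-$ attains a finite maximum $F_*$ on $M$. If $F(y)=F_*$, the calibrated geodesics of $u^+$ and $u^-$ from $y$ are unique and join to form an inextendible timelike geodesic of $g_0$, on which $F=F_*$.*

*Proof.* By Lemma 1(a), $P=\{u^+>-\infty\}$ is a nonempty past set.

We first show that $\partial P$ contains no null line $\ell$. If it did, $u^+$ would be finite on $I^-(\ell)$ and equal to $-\infty$ on $I^+(\ell)$. In the collar of Lemma 2 it would thus be finite for $r>0$ and equal to $-\infty$ for $r<0$. For large $\Lambda$, the value of $u^+-\chi_\Lambda$ at a fixed point of $S_{r_0/2}$ exceeds all its values on $S_{r_0}$. Its maximum on the collar then contradicts (14).

Next, every $x\in\partial P$ is the initial point of a future-inextendible causal curve in $\partial P$. To see this, take a limit of calibrated geodesics from points of $P$ tending to $x$. The limit lies in $\overline P$, and it cannot enter the interior of $P$ because $P$ is a past set.

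If $t$ were unbounded below on $\partial P$, a limit of such curves would be an inextendible causal curve in the achronal set $\partial P$, and hence a null line. So $t$ is bounded below on $\partial P$. By connectedness, $P$ contains a region $\{t<t_0\}$. A calibrated geodesic of $u^-$ enters this region, so $F$ is finite somewhere.

By Lemma 1(a), $F$ does not decrease along the future calibrated geodesics of $u^+$, nor along the past calibrated geodesics of $u^-$. Every point where $F$ is finite is joined to $\Sigma$ by one of these curves. Hence $\sup_MF=\max_\Sigma F=F_*$ is finite and attained.

Let $F(y)=F_*$, and join any two calibrated geodesics from $y$, one for each function. Then $F=F_*$ on the resulting curve $\gamma$, so $u^+$ decreases along all of $\gamma$ by exactly the length. By Lemma 1(a), $\gamma$ is maximizing. It is therefore an unbroken geodesic, which also proves uniqueness.

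Suppose that $\gamma$ is null. It is then a null line, on which $u^\pm$ take constant values $c_\pm$. We have $u^-\ge c_-$ on $I^+(\gamma)$, and hence on $S$ by upper semicontinuity. Thus $u^+\le c_+$ on $S$.

Let $x(r)\in S_r$ be a curve leaving $\gamma\cap S$ in the direction $\nu$, and fix a point $z\in\gamma$ slightly to the future of $S$. The squared time separation from $x(r)$ to $z$ has positive derivative at $r=0$. For small $r>0$, therefore,

$$
u^+(x(r))\ge c_++d(x(r),z)\ge c_++c_1\sqrt r,\qquad c_1>0 .
$$

For large $\Lambda$, the function $u^+-\chi_\Lambda$ is at most $c_+$ on $S_0$ and on $S_{r_0}$, but it exceeds $c_+$ at $x(r)$ for small $r$. This contradicts (14). So $\gamma$ is timelike. ∎

### D. A global time function

**Lemma 4.** *The function $u^+$ is finite and smooth on $M$. It solves (9) with $\varepsilon=0$, and $\Box u^+=0$.*

*Proof.* Let $W=\{F=F_*\}$, a closed set, and let $y\in W$. If $z$ lies slightly ahead of $y$ on its timelike calibrated geodesic, then $u^+(z)+d(\cdot,z)$ is a smooth function touching $u^+$ from below at $y$. So $u^+$ is finite near $y$ and continuous at $y$.

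By Lemma 1(a) and upper semicontinuity, any limit of calibrated geodesics from points $x\to y$ is calibrated. It must be the unique calibrated geodesic from $y$. Calibrated geodesics from points near $y$ are thus uniformly timelike. The same construction then gives smooth lower supports at all these points, with uniform $C^2$ bounds. Hence $u^+$ is semiconvex near $y$, and so is $u^-$.

On the slice $\Sigma_t$ through $y$, put $v=u^+$ and $\bar v=F_*-u^-$. Then $v\le\bar v$, with equality at $y$. By Lemma 1(c), $J[v]\ge0\ge J[\bar v]$ wherever both functions are twice differentiable. We claim that $v=\bar v$ near $y$.

If not, there is a small coordinate ball $|x-x_0|\le R$ near $y$ on which $v<\bar v$, except at one boundary point $y'$. Put $\zeta=e^{-\alpha|x-x_0|^2}-e^{-\alpha R^2}$. For small $\delta>0$, the function $v-\bar v+\delta\zeta$ has an interior maximum in the ball $|x-y'|\le R/2$.

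By Alexandrov's theorem and Jensen's lemma [17, Appendix], there is a sequence of points tending to that maximum at which $v$ and $\bar v$ are twice differentiable, the gradient of $v-\bar v+\delta\zeta$ tends to zero, and its Hessian is at most $o(1)$. We take $\delta$ so small that $\delta\zeta$ has $C^2$ norm at most one. The Hessians of $v$ and $\bar v$ at these points are then bounded independently of $\alpha$ and $\delta$, since $v$ is semiconvex and $\bar v$ is semiconcave. Writing $B^{ij}$ for the principal coefficients of $J[v]$, we get

$$
0\le J[v]-J[\bar v]\le-\delta\left(B^{ij}\partial_i\partial_j\zeta-C|\partial\zeta|\right)+o(1),
$$

with $C$ independent of $\alpha$ and $\delta$. For large $\alpha$ the bracket has a positive lower bound on the ball. This contradiction proves the claim.

So $W\cap\Sigma_t$ is open and closed in $\Sigma_t$. It is nonempty for every $t$, because the geodesic of Lemma 3 crosses every slice. Therefore $W=M$.

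Now $u^+=F_*-u^-$ is locally both semiconvex and semiconcave, so it is $C^{1,1}$. It solves $J[u^+]=0$ almost everywhere on each slice, and elliptic regularity makes it smooth on each slice. Its lower supports show that it solves (9) and that its calibrated geodesics are tangent to $\nabla u^+$. Near each slice it therefore coincides with the smooth solution of (9) obtained by characteristics. Finally, $\Box u^+=J[u^+]=0$. ∎

### E. Integration of the field equations

Apply (10) and (11) to $u^+$, with $\varepsilon=0$ and $\xi=1$. Since $\omega=0$,

$$
|\varsigma|^2+\left(-\sqrt{3/2}\,V'-V\right)+\hat T(U,U)=0 .
$$

All three terms are nonnegative, so all vanish. Thus $T=0$, and $V'=-\sqrt{2/3}\,V$ on the range of $\phi$. Shift $\phi$ so that $V=3e^{-\psi}$, and rescale $u^+$ accordingly.

Put $\tau=-u^+$, and let $N\cong\Sigma$ be the space of integral curves of $U$. The lapse of $\tau$ is $e^{3\psi/2}$. The level sets of $\tau$ are shear-free, with $\theta=-\dot\sigma=\frac32\dot\psi$, so their metric is $e^\psi h$ with $h$ independent of $\tau$. Hence $M$ is an open subset of $\mathbb R\times N$ on which $G=e^{-\psi}g$ has the form (7), and (8) holds.

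By the first equation in (8), $\beta=D\psi$ is independent of $\tau$ and defines a one-form on $N$. The third equation becomes

$$
\partial_\tau^2\psi=e^{2\psi}\mu,\qquad \mu=\mathrm{div}\,\beta+2|\beta|^2+2 .
$$

Its spatial derivative gives $D\mu=-2\mu\beta$. So $\mu$ either vanishes identically or vanishes nowhere. Its integral over $N$ is positive, so $\mu>0$.

Set $w=\mu^{-1/2}$. Then $\beta=D\ln w$. The definition of $\mu$ and the second equation in (8) are precisely (5). The function $c=e^\psi/w$ satisfies

$$
Dc=0,\qquad \partial_\tau^2\ln c=c^2 .
$$

Let $p=\partial_\tau\ln c$. Then $dp=c^2d\tau$, and $c^2-p^2$ equals a constant $C_0$ on $M$. Since $p$ increases strictly along $U$, the coordinates $(p,x)$ embed $M$ as an open subset of $\{C_0+p^2>0\}\times N$, with

$$
g=wc\left(-\frac{w^2\,dp^2}{c^2}+h\right),\qquad c=\sqrt{C_0+p^2}\,.
$$

A timelike geodesic of this larger spacetime that starts in $M$ stays in $M$, because $M$ is complete. Any two points of a connected spacetime are joined by a chain of timelike geodesic segments, so $M$ is a whole connected component.

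If $C_0\le0$, then $c$ tends to zero on that component and $V=3/(wc)$ is unbounded, contrary to our hypothesis. So $C_0=A^2>0$, and the substitution $p=A\sinh\eta$ gives (4).

It remains to check that distinct solutions of (5) give distinct universes. Any two smooth functions on $M$ that solve (9) with $\varepsilon=0$ and are annihilated by $\Box$ restrict to solutions of $J=0$ on the compact surface $\Sigma$. By the strong maximum principle they differ by a constant on $\Sigma$, and by characteristics they do so on all of $M$. Thus $(g,\phi)$ determines $\tau$ up to a constant, and with it $(N,h,w)$. This completes the proof of the theorem. ∎

## IV. Conclusions

The slope selected by the ansatz of Asenjo and Hojman is the exact threshold for nonsingular closed universes. For $V=V_0e^{-\lambda\phi}$ with $V_0,\lambda>0$ and ordinary matter, there are three regimes.

- If $\lambda<\sqrt{2/3}$, nonsingular closed universes exist already among FRW models without matter.
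- If $\lambda=\sqrt{2/3}$, they are exactly the solutions (4). Those with constant $w$ are the bounce (1) and its spatial quotients.
- If $\lambda>\sqrt{2/3}$, every closed universe has an incomplete timelike geodesic or an unbounded potential energy. This includes the slopes $\sqrt{2/3}<\lambda<\sqrt2$, which support power-law inflation.

The theorem covers all potentials obeying (3), and any amount of dust or radiation then forces a singularity. This is consistent with the solutions with matter in [1], whose potential acquires an extra term that violates (3) at large $\phi$. By Myers' theorem applied to $N\times S^2$, every exceptional universe has finite fundamental group.

Condition (3) is the de Sitter swampland inequality [18], with the same constant that trans-Planckian censorship gives asymptotically in four dimensions [19]. Here that constant arises from classical gravity alone.

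Two questions are left open. The theorem does not say in which time direction the singularity lies, nor which of its two forms occurs. It also reduces the list of exceptions to the Riemannian equations (5), which we have not classified; Böhm's solutions are known to exist but are not given in closed form.
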